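\documentclass[a4paper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Up-down chains on differential posets:\\ application to rank gaps and Smith normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An \emph{$r$-differential poset} is a graded poset whose up and down operators satisfy $DU-UD=rI$.
The gaps $\Delta p_n=p_n-p_{n-1}$ between its rank sizes are the eigenvalue multiplicities of an up-down chain, and the best general lower bound known for them has been the constant $2r$.
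In the first part of this paper, we expand the counting measure along the eigenspaces of this chain and obtain a positive factorization of the rank generating function.
It follows that $\Delta p_n\ge \frac{\sqrt r}{\sqrt n+2}\,p_{n-2}$, which is optimal up to a constant factor, and that the differences of every order $t\le r$ are at least $e^{(2-o(1))\sqrt{rn}}$.
Differences of order $t\ge 2r+1$, by contrast, can be negative infinitely often.
In the second part, we turn to the conjecture of Miller and Reiner that $DU+XI$ always has a Smith normal form over $\Z[X]$.
We disprove it for every $r$ divisible by $4$, and we show that every prime occurs as torsion in the cokernel of an up operator.
\end{abstract}

\section{Introduction}

Our results are stated in Sections~\ref{ssec:intro-chains}--\ref{ssec:intro-smith}.
Section~\ref{ssec:literature} compares them with earlier work.

\subsection{Differential posets and up-down chains}
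\label{ssec:intro-chains}

Fix an integer $r\ge1$.
Following Stanley \cite{Sta88}, a poset $P$ is called \emph{$r$-differential} if it has the following properties:
\begin{enumerate}[label=(D\arabic*),leftmargin=1.5cm,start=0]
\item\label{D0} $P$ is graded, with finite ranks $P_0,P_1,\ldots$, and $P_0$ consists of a least element $\hat0$,
\item\label{D1} two distinct elements have as many common upper covers as common lower covers, and
\item\label{D2} an element $x$ with $d(x)$ lower covers has $d(x)+r$ upper covers.
\end{enumerate}
The basic example is $Y^r$, the $r$-th power of Young's lattice of integer partitions.
We write $p_n=|P_n|$ and $\Delta p_n=p_n-p_{n-1}$.
Let $U$ and $D$ be the linear operators sending an element to the sum of its upper covers and to the sum of its lower covers, respectively.
Conditions \ref{D1} and \ref{D2} give the commutation relation
\begin{equation}\label{eq:commutation}
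DU-UD=rI.
\end{equation}

Once normalized, $U$ and $D$ become the two steps of a Markov chain on $P_n$, and this chain belongs to the class studied by F\'eray and Rivera-Lopez \cite{FRL}.
Their diagonal description shows that it has the eigenvalue $1-k/(n+1)$ with multiplicity $\Delta p_k$, for $0\le k\le n$.
There, the sizes of the state spaces are given and the spectrum is deduced from them.
We argue in the opposite direction.
We find a vector of squared norm $p_n$ whose components along the eigenspaces obey a recursion that does not depend on $P$.
The outcome is the following factorization, proved in Section~\ref{ssec:universal}.

\begin{theorem}\label{thm:factorization}
For every $r$-differential poset, there are nonnegative real numbers $v_0=1,v_1,v_2,\ldots$ such that
\[
\sum_{n\ge0}p_nq^n=\frac{1}{\sqrt{1-q^2}}\,\exp\Big(\frac{rq}{1-q}\Big)\sum_{k\ge0}v_kq^k .
\]
\end{theorem}

The content of the theorem is the sign of the $v_k$.
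Because of it, any linear inequality that holds for all shifts of the coefficients of the explicit factor also holds for the rank sizes.

\subsection{Rank gaps}
\label{ssec:intro-gaps}

Stanley showed that $\Delta p_n\ge0$ and conjectured that the inequality is strict for $n\ge2$.
This was proved by Miller \cite{Mil13}, and Gaetz and Venkataramana \cite{GV20} later obtained the lower bound $2r$ outside the first few ranks.
Meanwhile, Stanley and Zanello \cite{SZ12} had shown that $p_n$ itself grows faster than any polynomial.
These papers leave open whether the gaps must tend to infinity, and whether the higher differences $\Delta^tp_n$ must eventually be positive.
The answer is yes to the first question, and depends on $t$ for the second.

\begin{theorem}\label{thm:gaps}
The following statements hold for every $r\ge1$.
\begin{enumerate}[label=(\roman*)]
\item\label{item:gap} In every $r$-differential poset,
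\[
\Delta p_n\ \ge\ \frac{\sqrt r}{\sqrt n+2}\;p_{n-2},\qquad n\ge2 .
\]
\item\label{item:positive} In every $r$-differential poset and for $1\le t\le r$, we have $\Delta^tp_n\ge0$ for all $n$, and
\[
\Delta^tp_n\ \ge\ \exp\big((2-o(1))\sqrt{rn}\,\big),\qquad n\to\infty,
\]
where the $o(1)$ depends only on $r$ and $n$.
When $r=1$, we also have $\Delta p_n\ge\Delta p_{n-2}$ for all $n$.
\item\label{item:negative} There is an $r$-differential poset in which, for every $t\ge2r+1$, we have $\Delta^tp_n<0$ for infinitely many $n$.
\end{enumerate}
\end{theorem}

The three items are proved in Sections~\ref{ssec:gap}, \ref{ssec:higher} and~\ref{sec:oscillating}.
For $Y^r$, the classical asymptotics of partition numbers give $\Delta p_n\sim\pi\sqrt{r/(6n)}\,p_{n-2}$.
Hence \ref{item:gap} is asymptotically within a factor $\pi/\sqrt6\approx1.28$ of the best possible bound.
The range of $t$ in the first assertion of \ref{item:positive} cannot be enlarged, since $\Delta^{r+1}p_1=-1$.

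\subsection{Smith normal forms}
\label{ssec:intro-smith}

A square matrix $M$ over $\Z[X]$ \emph{has a Smith normal form} if there are matrices $A$ and $B$, invertible over $\Z[X]$, such that $AMB$ is diagonal and each diagonal entry divides the next.
Since $\Z[X]$ is not a principal ideal domain, such a form need not exist.
Let $DU_n$ denote the integer matrix of $DU$ on the rank $P_n$.
Miller and Reiner \cite{MR09} conjectured that
\begin{equation}\tag{MR}\label{MR}
\text{in every differential poset, $DU_n+XI$ has a Smith normal form over $\Z[X]$ for all $n$.}
\end{equation}
This is an integral version of the diagonal description above.
It would determine the ranks of $U$, $D$ and $DU$ in every characteristic from the numbers $p_n$ alone.
We show in Section~\ref{sec:smith} that it is false.

\begin{theorem}\label{thm:smith}
The following statements hold.
\begin{enumerate}[label=(\roman*)]
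\item\label{item:MRfalse} For every positive multiple $r$ of $4$, there is an $r$-differential poset that violates \eqref{MR}.
The failure occurs at $n=4$ if $r=4$, and at $n=3$ if $r\ge8$.
\item\label{item:torsion} For every prime $\ell$, there is a $2\ell(\ell+1)$-differential poset in which the cokernel of $U\colon\Z P_2\to\Z P_3$ has an element of order $\ell$.
\end{enumerate}
\end{theorem}

\begin{remark}
Three questions are not settled here.
We do not decide \eqref{MR} when $r$ is not a multiple of $4$, and in particular when $r=1$.
We do not know whether $\Delta^tp_n$ is eventually positive when $r<t\le2r$.
Finally, we do not improve the exponent $2\sqrt{rn}$ in the known lower bound for $p_n$; its value for $Y^r$ is $\pi\sqrt{2rn/3}$.
\end{remark}

\subsection{Related literature}
\label{ssec:literature}

\textbf{Up-down chains.}
Our starting point is the method of \cite{FRL}: a commutation relation between consecutive sizes diagonalizes all of the chains at once, and information about a particular function is obtained by following its expansion from one size to the next.
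For differential posets, the eigenvalues and their multiplicities go back to Stanley \cite{Sta88}, and the associated Markov chains were studied by Fulman \cite{Ful09}.
The commutation relation alone cannot force the gaps to be positive, since it is satisfied by chains whose state spaces are single points.
The additional input is the identity \eqref{eq:ones} below, also due to Stanley, which reflects the fact that covering relations have no multiplicities.
We reprove the few facts that we need, so no proof below depends on a cited result.
\medskip

\noindent\textbf{Rank sizes.}
The bound of Stanley and Zanello, $p_n\gg n^ae^{2\sqrt{rn}}$ for a constant $a$, comes from the Cauchy--Schwarz inequality.
In our terms, it keeps only the term $v_0$ of Theorem~\ref{thm:factorization}, and so it carries no information about differences.
The orthogonal projection onto $\ker D$ was introduced in this context by Gaetz and Venkataramana \cite{GV20}, who estimate some of its matrix entries.
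We apply the same projection to a single vector and make no estimate at all.
To our knowledge, their bound $2r$ was the best available for the gaps.
\medskip

\noindent\textbf{Smith normal forms.}
Conjecture \eqref{MR} was proved for the Fibonacci posets in \cite{MR09}, for Young's lattice by Cai and Stanley \cite{CS15}, and for its powers by Shah \cite{Shah}; see also the survey \cite{Sta16}.
Shah's argument is an induction with two hypotheses: the down operators should be surjective over $\Z$, and the gaps should satisfy $\Delta p_n\ge\Delta p_{n-1}$ (or $\Delta p_n\ge\Delta p_{n-2}$ if $r=1$).
The link between \eqref{MR} and torsion in the cokernel of $U$ already appears in \cite{MR09}.
Theorem~\ref{thm:gaps}\ref{item:positive} shows that the numerical hypothesis always holds, and Theorem~\ref{thm:smith} shows that surjectivity can fail.
\medskip

\noindent\textbf{Constructions.}
Our examples are built one rank at a time.
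The reflection step is due to Wagner (see \cite{Sta88}), and the description of a new rank by a hypergraph is used by Stanley and Zanello \cite{SZ12}.
We also recall a 2026 preprint in which the covering relations of one rank of $Y^3$ are changed so as to make that rank smaller; we have not been able to check this reference.

\subsection{Outline}

Section~\ref{sec:background} collects the diagonal description of the chains and the procedure for adding a rank.
Section~\ref{sec:factorization} establishes the factorization and the lower bounds.
Sections~\ref{sec:oscillating} and~\ref{sec:smith} contain the examples.

\subsection{Notation}

We write $[m]=\{1,\ldots,m\}$, and $x\lessdot y$ when $y$ covers $x$.
Sequences vanish at negative indices, so that $\Delta^tp_n$ is the coefficient of $q^n$ in $(1-q)^t\sum_mp_mq^m$.
For a ring $R$, the free $R$-module with basis $P_n$ is denoted by $RP_n$.
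The spaces $\R P_n$ carry the inner product for which this basis is orthonormal, and $U$ and $D$ are then adjoint.
The field with $\ell$ elements is $\F_\ell$.

\section{Background on differential posets}
\label{sec:background}

The material of this section is known.
We include the short proofs to fix the form in which it will be used.

\subsection{The chains and their diagonal description}

Let $P$ be an $r$-differential poset, and let $H_k$ be the kernel of $D$ in $\R P_k$.

\begin{prop}\label{prop:diagonal}
The operator $U$ is injective over $\R$ and $\dim H_k=\Delta p_k$.
For $h\in H_k$ and $j\ge1$, we have
\begin{equation}\label{eq:ladder}
DU^jh=rj\,U^{j-1}h,\qquad \|U^jh\|^2=r^jj!\,\|h\|^2 .
\end{equation}
Moreover, there is an orthogonal decomposition
\[
\R P_n=\bigoplus_{k=0}^nU^{n-k}H_k,
\]
and $UD$ acts on the $k$-th summand as multiplication by $r(n-k)$.
\end{prop}

\begin{proof}
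By \eqref{eq:commutation}, $\|Uf\|^2=\|Df\|^2+r\|f\|^2$, so $U$ is injective.
Since $D$ is its adjoint, $\R P_n=H_n\oplus U\,\R P_{n-1}$.
This gives the dimension of $H_n$ and, by induction, the direct sum.
The first identity in \eqref{eq:ladder} follows from \eqref{eq:commutation} by induction on $j$.
It implies $\|U^jh\|^2=rj\|U^{j-1}h\|^2$, hence the second identity.
It also shows that the summands are eigenspaces of the symmetric operator $UD$ for the stated eigenvalues.
These are distinct, so the summands are orthogonal.
\end{proof}

Let us explain how this relates to \cite{FRL}.
Let $e(x)$ count the saturated chains from $\hat0$ to $x$, so that $U^n\hat0=\sum_{x\in P_n}e(x)x$.
For $z\lessdot x\lessdot y$ with $x\in P_n$, set
\[
p^\uparrow_n(x,y)=\frac{e(y)}{r(n+1)e(x)},\qquad p^\downarrow_n(x,z)=\frac{e(z)}{e(x)} .
\]
These are transition matrices (for the first one, take $h=\hat0$ in \eqref{eq:ladder}), and \eqref{eq:commutation} becomes
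\[
p^\uparrow_np^\downarrow_{n+1}=\frac n{n+1}\,p^\downarrow_np^\uparrow_{n-1}+\frac1{n+1}\,I .
\]
This is condition (C) of \cite{FRL} with $\beta_n=n/(n+1)$.
Under the map $g\mapsto\sum_xg(x)e(x)x$, the transition operator of the up-down chain becomes $DU/(r(n+1))$.
Its eigenspace for the eigenvalue $1-k/(n+1)$ is therefore $U^{n-k}H_k$.

\subsection{Adding a rank}
\label{ssec:adding}

Let $n\ge2$.
A \emph{truncation of height $n$} is a finite graded poset $P_0\sqcup\cdots\sqcup P_n$ with a least element, in which \ref{D1} and \ref{D2} hold for the elements of rank less than $n$, and in which two distinct elements of $P_n$ have at most one common lower cover.
If they have one, we call them \emph{siblings}.
For instance, the ranks $0,\ldots,n$ of the lattice $Y^r$ form a truncation.

A family of subsets of $P_n$ of size at least $2$, called \emph{blocks}, is \emph{admissible} if
\begin{enumerate}[label=(B\arabic*),leftmargin=1.5cm]
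\item\label{B1} two distinct elements lie together in exactly one block if they are siblings, and in no block otherwise, and
\item\label{B2} the number $b(x)$ of blocks containing $x$ is at most $d(x)+r$, for every $x\in P_n$.
\end{enumerate}
Given such a family, we define a new rank $P_{n+1}$.
It has one element for each block, covering the members of that block.
For each $x\in P_n$, it also has $d(x)+r-b(x)$ elements that cover only $x$, which we call the \emph{private covers} of $x$.

\begin{lemma}\label{lem:adding}
The resulting poset is a truncation of height $n+1$, and
\begin{equation}\label{eq:count}
p_{n+1}=\sum_{x\in P_n}\big(d(x)+r\big)-\sum_{\text{blocks }B}\big(|B|-1\big).
\end{equation}
\end{lemma}

\begin{proof}
Condition \ref{D2} holds on $P_n$ by construction, and \ref{D1} holds there by \ref{B1}.
Two blocks share at most one element, again by \ref{B1}, so two new elements have at most one common lower cover.
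The formula follows from $\sum_xb(x)=\sum_B|B|$.
\end{proof}

An admissible family always exists.
Indeed, for $z\in P_{n-1}$, let $K_z\subset P_n$ be the set of upper covers of $z$, which we call the \emph{star} of $z$.
The stars have size $d(z)+r\ge2$, satisfy \ref{B1}, and give $b(x)=d(x)$.
If they are used as blocks, we say that the rank $n+1$ is obtained by \emph{reflection}.
In that case, we write $\overline z$ for the element that covers $K_z$, and $x^{(1)},\ldots,x^{(r)}$ for the private covers of $x$.
We then have
\begin{equation}\label{eq:reflection}
p_{n+1}=rp_n+p_{n-1},\qquad K_x=\{x^{(1)},\ldots,x^{(r)}\}\cup\{\overline z:z\lessdot x\},\quad x\in P_n .
\end{equation}
By reflecting forever, any truncation can be completed to an $r$-differential poset.

\section{The rank generating function}
\label{sec:factorization}

Throughout this section, $P$ is an arbitrary $r$-differential poset.

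\subsection{The expansion of the counting measure}

Let $\one_n=\sum_{x\in P_n}x$, so that $\|\one_n\|^2=p_n$.
Comparing the coefficients of $x\in P_n$ on both sides, we see that \ref{D2} is equivalent to
\begin{equation}\label{eq:ones}
D\one_{n+1}=U\one_{n-1}+r\one_n,\qquad n\ge0 .
\end{equation}
Let $h_k$ be the orthogonal projection of $\one_k$ onto $H_k$.
We will also need the numbers
\[
\alpha_0=1,\qquad \alpha_{j+1}=r\alpha_j+rj\,\alpha_{j-1},\qquad c_j=\frac{\alpha_j^2}{r^jj!},\qquad j\ge0 .
\]

\begin{prop}\label{prop:expansion}
For $n\ge0$, we have
\[
\one_n=\sum_{k=0}^n\frac{\alpha_{n-k}}{r^{n-k}(n-k)!}\;U^{n-k}h_k .
\]
Consequently, with $v_k=\|h_k\|^2$,
\begin{equation}\label{eq:convolution}
p_n=\sum_{k=0}^nv_k\,c_{n-k}.
\end{equation}
\end{prop}

\begin{remark}
The vector $h_k$ depends on the poset in a way that we do not control.
The point is that, once it has appeared at rank $k$, its contribution to all later ranks is prescribed.
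\end{remark}

\begin{proof}
By Proposition~\ref{prop:diagonal}, there are unique vectors $h_{n,k}\in H_k$ such that $\one_n=\sum_{k\le n}U^{n-k}h_{n,k}$, and $h_{k,k}=h_k$.
Put $h_{k-1,k}=0$.
Fix $k\le n$ and compare the components of \eqref{eq:ones} in $U^{n-k}H_k$.
Using \eqref{eq:ladder} and the injectivity of $U$, we obtain
\[
r(n+1-k)\,h_{n+1,k}=h_{n-1,k}+r\,h_{n,k}.
\]
Hence $h_{k+j,k}=b_jh_k$, where $b_{-1}=0$, $b_0=1$ and $r(j+1)b_{j+1}=b_{j-1}+rb_j$.
The numbers $r^jj!\,b_j$ satisfy the recursion that defines $\alpha_j$, which proves the expansion.
Its terms are orthogonal, and their squared norms are given by \eqref{eq:ladder}.
This proves \eqref{eq:convolution}.
\end{proof}

\subsection{The universal factor}
\label{ssec:universal}

It remains to compute $C(q)=\sum_jc_jq^j$.
The next identity is a case of Mehler's formula, and the proof is that of Foata \cite{Foa78}.

\begin{lemma}\label{lem:mehler}
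We have
\begin{equation}\label{eq:logC}
\log C(q)=r\sum_{k\ge1}q^k+\sum_{k\ge2\text{ even}}\frac{q^k}k .
\end{equation}
\end{lemma}

\begin{proof}
The recursion shows that $\alpha_j$ counts the involutions of $[j]$, with a weight $r$ for each fixed point and each transposition.
Thus $C$ is the exponential generating function for ordered pairs of involutions, with these weights and a further weight $1/r$ for each point.
Draw the transpositions of the two involutions as edges of two colors.
Each connected component is an alternating path or an alternating cycle.

On $k$ labeled points, there are $k!$ alternating paths.
Each accounts for $k-1$ transpositions and two fixed points, so its weight is $r^{k+1}/r^k=r$.
If $k$ is even, there are also $(k-1)!$ alternating cycles, each of weight $r^k/r^k=1$.
The exponential formula gives \eqref{eq:logC}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factorization}]
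By \eqref{eq:convolution}, $\sum_np_nq^n=C(q)\sum_kv_kq^k$ with $v_k\ge0$, and $v_0=\|\hat0\|^2=1$.
By Lemma~\ref{lem:mehler}, $C(q)=(1-q^2)^{-1/2}\exp(rq/(1-q))$.
\end{proof}

\subsection{The gaps}
\label{ssec:gap}

We first estimate the gaps of the sequence $(c_m)$.
The argument adapts the classical estimate for ratios of involution numbers \cite{CHM51}.

\begin{lemma}\label{lem:ratio}
We have $c_0=1$, $c_1=r$, and
\[
c_m-c_{m-1}\ \ge\ \frac{\sqrt r}{\sqrt m+2}\,c_{m-1},\qquad m\ge2 .
\]
\end{lemma}

\begin{proof}
Let $\rho_m=\alpha_m/\alpha_{m-1}$, so that $\rho_1=r$ and $\rho_{m+1}=r+rm/\rho_m$.
Let $\sigma_m$ be the positive root of $x^2=rx+rm$.
We claim that
\begin{equation}\label{eq:sandwich}
\sigma_{m-1}\le\rho_m\le\sigma_m,\qquad m\ge1 .
\end{equation}
This holds for $m=1$ because $\sigma_0=r$.
Assume it for some $m$.
Then $\rho_{m+1}\ge r+rm/\sigma_m=\sigma_m$.
For the upper bound, write $s=\sigma_{m-1}$ and $s'=\sigma_{m+1}$.
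Subtracting their equations gives
\[
s'-s=\frac{2r}{s+s'-r}.
\]
Since $s\ge r$ and $s'\ge\sigma_2\ge2$, the denominator is at least $2$, and so $s'-s\le r$.
The denominator is then at most $2s$, and so $s'-s\ge r/s$.
Therefore $\rho_{m+1}\le r+rm/s=s+r/s\le s'$, which proves \eqref{eq:sandwich}.

It follows that
\[
\frac{c_m}{c_{m-1}}=\frac{\rho_m^2}{rm}\ge\frac{\sigma_{m-1}^2}{rm}=1+\frac{\sigma_{m-1}-1}m .
\]
As $r/2-1\ge-\sqrt r/2$, we have
\[
\sigma_{m-1}-1=\frac r2-1+\sqrt r\,\sqrt{m-1+\frac r4}\ \ge\ \sqrt r\,\Big(\sqrt{m-\tfrac34}-\tfrac12\Big).
\]
We are left with showing that $\sqrt{m-3/4}-1/2\ge m/(\sqrt m+2)$.
For $m=2$, this reads $0.618\ldots\ge0.585\ldots$.
For $m\ge3$, the left-hand side is at least $(m-1)/(\sqrt m+1/2)$, and this is at least $m/(\sqrt m+2)$ because $3m/2\ge\sqrt m+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gaps}\ref{item:gap}]
By Lemma~\ref{lem:ratio}, the sequence $(c_m)$ is nondecreasing, and $c_m-c_{m-1}\ge\frac{\sqrt r}{\sqrt n+2}\,c_{m-2}$ for $2\le m\le n$.
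Applying \eqref{eq:convolution} three times, we find that
\[
\Delta p_n=\sum_{k=0}^nv_k\,(c_{n-k}-c_{n-k-1})\ \ge\ \frac{\sqrt r}{\sqrt n+2}\sum_{k=0}^{n-2}v_k\,c_{n-2-k}=\frac{\sqrt r}{\sqrt n+2}\,p_{n-2}.\qedhere
\]
\end{proof}

\subsection{Higher differences}
\label{ssec:higher}

For the differences of higher order, it is more convenient to work with the logarithm \eqref{eq:logC}.

\begin{proof}[Proof of Theorem~\ref{thm:gaps}\ref{item:positive}]
Let $1\le t\le r$.
The coefficient of $q^k$ in $\log\big((1-q)^tC(q)\big)$ is at least $r-t/k\ge r(1-1/k)\ge0$.
Hence $(1-q)^tC(q)$ has nonnegative coefficients, and Theorem~\ref{thm:factorization} gives $\Delta^tp_n\ge0$.

Now fix an integer $L\ge2$ and put $s=r(1-1/L)$.
The same logarithm dominates $sq^L/(1-q)$ coefficient by coefficient.
Since $v_0=1$, it follows that $\Delta^tp_n$ is at least the coefficient of $q^n$ in $\exp(sq^L/(1-q))$.
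Keeping only the $j$-th term of the exponential series, we obtain
\[
\Delta^tp_n\ \ge\ \frac{s^j}{j!}\binom{n-Lj+j-1}{j-1}\ \ge\ \frac{s^j\,(n-Lj)^{j-1}}{j!\,(j-1)!},\qquad 1\le j<n/L .
\]
Take $j=\lfloor\sqrt{sn}\rfloor$.
By Stirling's formula, the logarithm of the right-hand side is $2\sqrt{sn}+O(\log n)$, with a constant depending only on $r$ and $L$.
As $L$ is arbitrary, this proves the asymptotic bound.

Finally, let $r=1$.
The coefficient of $q^k$ in $\log\big((1-q)(1-q^2)C(q)\big)$ equals $1-1/k$ for odd $k$ and $1-2/k$ for even $k$.
It is never negative, so $(1-q)(1-q^2)\sum_np_nq^n$ has nonnegative coefficients.
These coefficients are the numbers $\Delta p_n-\Delta p_{n-2}$.
\end{proof}

\section{An example with oscillating differences}
\label{sec:oscillating}

We now prove Theorem~\ref{thm:gaps}\ref{item:negative}.
The poset will be built mostly by reflection, with occasional ranks that are smaller by a constant factor.
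The next lemma provides these ranks.

\begin{lemma}\label{lem:small-rank}
Consider a truncation of height $n$ whose last four ranks were obtained by reflection.
It has an admissible family for which
\[
p_{n+1}=rp_n+p_{n-1}-\delta_n,\qquad
\delta_n=\begin{cases}p_{n-4},&r=1,\\ r\lfloor r^2/4\rfloor\,p_{n-2},&r\ge2.\end{cases}
\]
\end{lemma}

\begin{proof}
We start from the family of stars and replace some of them by smaller blocks that cover the same pairs.
This preserves \ref{B1}.
For \ref{B2}, we must check that no element gains more than $r$ blocks.
By \eqref{eq:count} and \eqref{eq:reflection}, $\delta_n$ is the resulting increase of $\sum_B(|B|-1)$.

Suppose first that $r\ge2$.
For $w\in P_{n-2}$ and $i\in[r]$, let $y=w^{(i)}$.
By \eqref{eq:reflection}, $K_y=\{y^{(1)},\ldots,y^{(r)},\overline w\}$.
Split the $r$ private covers of $y$ into sets $A$ and $A'$ of sizes $\lfloor r/2\rfloor$ and $\lceil r/2\rceil$.
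Replace $K_y$ by $A\cup\{\overline w\}$, by $A'\cup\{\overline w\}$, and by all pairs with one element in $A$ and one in $A'$.
Each $y^{(j)}$ lies in only one star and gains at most $\lceil r/2\rceil$ blocks.
The element $\overline w$ gains one block for each value of $i$, hence $r$ in total.
Each of the $rp_{n-2}$ replacements increases $\sum_B(|B|-1)$ by $|A||A'|=\lfloor r^2/4\rfloor$.

Suppose now that $r=1$.
For $u\in P_{n-4}$, let $a=u^{(1)}\in P_{n-3}$ and $y=\overline a\in P_{n-1}$.
The lower covers of $y$ are the two elements of $K_a$, namely $w=a^{(1)}$ and $w'=\overline u$.
Hence $K_y=\{y^{(1)},\overline w,\overline{w'}\}$.
Each of these three elements determines $u$, so the stars obtained from different $u$ are disjoint.
Replace each of them by its three subsets of size $2$.
Every element involved gains one block, and each replacement increases $\sum_B(|B|-1)$ by one.
\end{proof}

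\begin{proof}[Proof of Theorem~\ref{thm:gaps}\ref{item:negative}]
Let $\varphi$ be the positive root of $x^2=rx+1$; the other root has modulus less than $1$.
Take any truncation and reflect it up to a large height $n$.
By \eqref{eq:reflection}, the rank sizes along this stretch satisfy $p_m=\lambda\varphi^m+o(1)$ for some $\lambda>0$.
Now add one rank using Lemma~\ref{lem:small-rank}.
For fixed $t$, as $n\to\infty$,
\begin{equation}\label{eq:dip}
\Delta^tp_{n+1}=\lambda\varphi^{n+1}\Big((1-\varphi^{-1})^t-\kappa+o(1)\Big),\qquad
\kappa=\begin{cases}\varphi^{-5},&r=1,\\ r\lfloor r^2/4\rfloor\,\varphi^{-3},&r\ge2.\end{cases}
\end{equation}

We check that $(1-\varphi^{-1})^t<\kappa$ for $t\ge2r+1$.
If $r=1$, then $1-\varphi^{-1}=\varphi^{-2}$ and $\varphi^{-6}<\varphi^{-5}$.
If $r\ge2$, then $\varphi<r+1/r\le r+1/2$, so $(1-\varphi^{-1})^t<e^{-2}<0.136$.
On the other hand, $\kappa=2/(1+\sqrt2)^3>0.142$ when $r=2$, and
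\[
\kappa\ge\frac{1-r^{-2}}{4(1+r^{-2})^3}\ge0.162,\qquad r\ge3 .
\]

The poset is now built in stages, starting from the ranks $0,1,2$ of $Y^r$.
At stage $j$, we reflect up to a height $n$ so large that \eqref{eq:dip} is negative for all $t$ with $2r+1\le t\le2r+j$, and we then apply Lemma~\ref{lem:small-rank}.
Every $t\ge2r+1$ is covered by all but finitely many stages.
\end{proof}

\section{The Smith normal form examples}
\label{sec:smith}

In this section, we prove Theorem~\ref{thm:smith}.
We first reduce it to finding a vector killed by $U$ in positive characteristic, and then give two constructions of such vectors.

\subsection{An obstruction}

\begin{prop}\label{prop:obstruction}
Let $P$ be an $r$-differential poset with $r\ge2$.
Suppose that $U\colon\F_\ell P_{n-1}\to\F_\ell P_n$ is not injective for some prime $\ell$.
Then the cokernel of $U\colon\Z P_{n-1}\to\Z P_n$ has an element of order $\ell$, and $DU_n+XI$ has no Smith normal form over $\Z[X]$.
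\end{prop}

\begin{proof}
By hypothesis, there are integer vectors $f$ and $g$ such that $Uf=\ell g$ and $f$ is not divisible by $\ell$.
Since $U$ is injective over $\R$, the vector $g$ is not in $U\Z P_{n-1}$.
This proves the first claim.

Let $M$ be the matrix of $UD$ on $P_n$, so that $DU_n=M+rI$.
The substitution $X\mapsto X-r$ is an automorphism of $\Z[X]$, so it suffices to treat $M+XI$.
Suppose that this matrix has a Smith normal form, with diagonal entries $s_1,\ldots,s_{p_n}$, each dividing the next.
Up to sign, their product is the monic polynomial $\det(M+XI)$.
Thus the constant entries are equal to $\pm1$, and the number $N$ of nonconstant entries is positive.

The first nonconstant entry has a complex root $\xi$, which is also a root of all later entries.
Setting $X=\xi$ shows that $-\xi$ is an eigenvalue of $M$ whose eigenspace has dimension $N$.
By Proposition~\ref{prop:diagonal}, $N=\Delta p_k$ for some $k\le n$.
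The gaps are nondecreasing, by Theorem~\ref{thm:gaps}\ref{item:positive} with $t=2$, and so $N\le\Delta p_n$.
Setting $X=0$ and reducing modulo $\ell$, we deduce that
\[
\dim_{\F_\ell}\ker M\le N\le\Delta p_n .
\]
However, $\ker M$ contains the kernel of $D\colon\F_\ell P_n\to\F_\ell P_{n-1}$.
This map is the transpose of $U$, so its rank is at most $p_{n-1}-1$, and its kernel has dimension at least $\Delta p_n+1$.
This is a contradiction.
\end{proof}

\subsection{A construction from resolvable linear spaces}

A \emph{linear space} on $[m]$ is a family of subsets of size at least $2$, called lines, such that any two points lie on exactly one line.
A \emph{parallel class} is a set of lines that partitions $[m]$.
We say that the space is \emph{resolvable with $k$ classes} if its lines are partitioned into $k$ parallel classes.
Every point then lies on exactly $k$ lines, and in particular $k\le m-1$.

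\begin{prop}\label{prop:design}
Consider a linear space on $[m]$ that is resolvable with $k$ classes, where $m\le2k-3$.
Suppose that some nonzero function $\omega\colon[m]\to\F_\ell$ has sum zero on every line.
Then, for $r=2k-2$, there is an $r$-differential poset in which $U\colon\F_\ell P_2\to\F_\ell P_3$ is not injective.
\end{prop}

\begin{remark}
The value of $r$ is chosen so that the elements in the support of the kernel vector have no private covers.
This is necessary, since $Uf$ takes the value $f(x)$ at a private cover of $x$.
\end{remark}

\begin{proof}
We begin with the ranks $0,1,2$ of $Y^r$, and identify rank $1$ with $[r]$.
Rank $2$ consists of an element $ab$ for each pair $\{a,b\}\subset[r]$, covering $a$ and $b$, and of two elements $a^+$ and $a^-$ for each $a$, covering only $a$.
The stars are
\[
K_a=\{ab:b\ne a\}\cup\{a^+,a^-\},\qquad a\in[r].
\]
Since $r$ is even, the complete graph on $[r]$ decomposes into $r-1$ perfect matchings.
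In other words, we can color the elements $ab$ with the colors $1,\ldots,r-1$ so that each star contains each color once.
Note that $m\le r-1$.
Call $ab$ \emph{marked} if its color is at most $m$, and call all other elements of rank $2$ \emph{unmarked}.

Fix $a$.
The colors identify the marked elements of $K_a$ with $[m]$, and so with the points of our linear space.
The number of unmarked elements of $K_a$ is $r+1-m=2k-1-m\le k$.
We may therefore assign distinct parallel classes to them.
Inside $K_a$, we take the following blocks:
\begin{itemize}
\item for each line, its marked elements, together with the unmarked element assigned to the class of that line, if there is one, and
\item the set of all unmarked elements of $K_a$, which contains $a^+$ and $a^-$.
\end{itemize}
Two marked elements lie on one line.
A marked element lies on one line of each class, and so shares one block with each unmarked element.
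Two unmarked elements share only the last block.
Thus every pair in $K_a$ is covered exactly once, and \ref{B1} holds when we take these blocks for all $a$.

We turn to \ref{B2}.
A marked element lies in two stars and in $k$ blocks of each, so $b(x)=2k=d(x)+r$.
An unmarked element lies in at most $m/2+1$ blocks of each of its one or two stars.
Hence $b(ab)\le m+2\le r+2$ for unmarked $ab$, and $b(a^\pm)\le m/2+1\le r+1$.
The family is therefore admissible.
We use it to define $P_3$ and complete the poset by reflection.

Let $f\in\F_\ell P_2$ take the value $\omega(i)$ on the marked elements of color $i$, and vanish on the unmarked ones.
Then $f\neq0$.
Marked elements have no private covers.
So for every element of $P_3$, the marked elements that it covers either form a line in some star or form the empty set.
In both cases, the sum of $f$ over them is zero.
This says that $Uf=0$.
\end{proof}

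\begin{proof}[Proof of Theorem~\ref{thm:smith}\ref{item:MRfalse} for $r\ge8$]
Let $m=r/2+2$, which is even and at least $6$.
Take all pairs of points of $[m]$ as lines.
This space is resolvable with $k=m-1$ classes, and we have $m\le2k-3$ and $2k-2=r$.
The constant function $1$ has sum zero on every line over $\F_2$.
Propositions~\ref{prop:design} and~\ref{prop:obstruction} now apply.
\end{proof}

For instance, when $r=8$, the first rank sizes of this poset are $1,8,44,216$.
The kernel vector is the sum of the $24$ elements $ab$ that lie outside a perfect matching of $[8]$.

\begin{proof}[Proof of Theorem~\ref{thm:smith}\ref{item:torsion}]
Take two copies of the affine plane $\F_\ell^2$ as the point set, so that $m=2\ell^2$.
The lines are the affine lines of each copy and all pairs with one point in each copy.
Each of the $\ell+1$ directions gives a parallel class, made of the lines of that direction in both copies.
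Each $u\in\F_\ell^2$ gives another, made of the pairs that join $x$ in the first copy to $x+u$ in the second.
Thus the space is resolvable with $k=\ell^2+\ell+1$ classes, and we have $m\le2k-3$ and $2k-2=2\ell(\ell+1)$.
Let $\omega$ be $1$ on the first copy and $-1$ on the second.
Its sum on a line is $\pm\ell$ or $0$, which vanishes in $\F_\ell$.
Propositions~\ref{prop:design} and~\ref{prop:obstruction} conclude the proof.
\end{proof}

\subsection{The case $r=4$}

Proposition~\ref{prop:design} does not reach $r=4$, but a similar construction works one rank higher.

\begin{proof}[Proof of Theorem~\ref{thm:smith}\ref{item:MRfalse} for $r=4$]
We begin with the ranks $0,\ldots,3$ of $Y^4$.
As before, rank $2$ consists of the elements $ab$ and $a^\pm$, where $a^+$ and $a^-$ stand for the partitions $(2)$ and $(1,1)$ in the $a$-th factor.
The elements of rank $3$ are listed below, with $a,b,c$ distinct in $[4]$.
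\begin{center}
\begin{tabular}{lll}
element & description & lower covers\\ \hline
$a^\pm b$ & $a^\pm$ and one box in factor $b$ & $a^\pm,\ ab$\\
$a^0$ & $(2,1)$ in factor $a$ & $a^+,\ a^-$\\
$abc$ & one box in each of three factors & $ab,\ ac,\ bc$\\
$a^{\pm\pm}$ & $(3)$ or $(1,1,1)$ in factor $a$ & $a^\pm$
\end{tabular}
\end{center}
Call the elements in the first two rows marked.
For $\{a,b,c,d\}=[4]$, the stars are
\[
K_{ab}=\{a^+b,\ a^-b,\ b^+a,\ b^-a\}\cup\{abc,\ abd\},\qquad
K_{a^\pm}=\{a^\pm b,\ a^\pm c,\ a^\pm d,\ a^0\}\cup\{a^{\pm\pm}\}.
\]
Each star has four marked elements and at most two unmarked ones.

In each star, the six pairs of marked elements form three perfect matchings.
Assign distinct matchings to the unmarked elements of the star.
We take the six pairs as blocks, each enlarged by the unmarked element assigned to its matching, if there is one.
This covers exactly once every pair of siblings that includes a marked element.
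The remaining pairs of siblings are the six pairs among the four elements $abc$, and we cover them by a single block made of these four elements.
So \ref{B1} holds.

A marked element lies in $3+3=6$ blocks, which equals $d(x)+4$.
An element $abc$ lies in $3\cdot2+1=7$ blocks, which also equals $d(x)+4$.
An element $a^{\pm\pm}$ lies in $2\le5$ blocks.
So \ref{B2} holds too.
We use this family to define $P_4$ and complete the poset by reflection.

Marked elements have no private covers, and every block contains either two marked elements or none.
The sum of the marked elements is therefore killed by $U$ over $\F_2$, and Proposition~\ref{prop:obstruction} applies with $n=4$.
\end{proof}

\end{document}
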